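\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uno}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lx}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\oH}{\overline H}
\newcommand{\tL}{\widetilde L}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\bg}{\mathbf g}
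\newcommand{\ot}{\otimes}
\newcommand{\cotK}{\mathbin{\square_K}}
\newcommand{\toto}{\longrightarrow}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vect}{Vec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}
\title[Extensions of tensor categories and matched pairs]{Extensions of tensor categories and matched pairs of affine and formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact sequences of tensor categories $\C'\to\C\to\D$ over an algebraically closed field, with no assumption of finiteness, on the characteristic, or on the induced Hopf algebra $H$. Let $G$ be the affine group scheme defined by the Hopf center of $H$ and let $\Gamma$ be the universal formal grading group of $\D$. We show that $(G,\Gamma)$ is a matched pair and that $\C$ is obtained from $\D$, in a unique way, from a cocentral Hopf algebra extension of $k\Gamma$ and a crossed action of $(G,\Gamma)$. In particular, every extension of tensor categories is a crossed extension of a Deligne product. The case of finite tensor categories in characteristic zero with $H$ commutative is a theorem of Natale.
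\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic. Following Brugui\`eres and Natale \cite{BN}, a sequence of tensor functors
\begin{equation}\label{seq}
\C'\toto\C\overset{F}{\toto}\D
\end{equation}
is \emph{exact} if $F$ is dominant and normal and $\C'$ is the subcategory of those objects that $F$ makes trivial; see Section \ref{s-exact}. The restriction of $F$ to $\C'$ is then a fiber functor, so that $\C'=\comod H$ for a Hopf algebra $H$, the \emph{induced Hopf algebra}. We call \eqref{seq} \emph{abelian} if $H$ is commutative, whatever its dimension.

A \emph{matched pair} consists of two groups $G$, $\Gamma$, a left action $\rhd$ of $\Gamma$ on the set $G$ and a right action $\lhd$ of $G$ on the set $\Gamma$, subject to
\begin{equation}\label{matched}
s\rhd gh=(s\rhd g)((s\lhd g)\rhd h),\qquad st\lhd g=(s\lhd(t\rhd g))(t\lhd g).
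\end{equation}
In \cite{N1}, Natale defined crossed actions of a matched pair of finite groups on a $\Gamma$-graded tensor category $\E$. Such an action yields a tensor category $\E^{(G,\Gamma)}$, called a \emph{crossed extension} of the neutral component $\E_e$. She proved in \cite[Theorem 1.1]{N2} that \eqref{seq} has the form $\Rep G\to\D^{(G,\Gamma)}\to\D$ under three hypotheses: the categories are finite, $k$ has characteristic zero, and the sequence is abelian.

\medbreak
In this paper we remove all three. The statement requires two changes. First, $G$ becomes an affine group scheme and $\Gamma$ a formal group, given by a cocommutative Hopf algebra $k\Gamma$. Every tensor category $\D$ has a universal grading by a formal group $\Gamma(\D)$. Second, a cocentral Hopf algebra extension $P\to k\Gamma$ defines a $\Gamma$-graded tensor category $\D^P$, whose objects are the objects of $\D$ with a coaction of $P$ lifting their grading. These notions are defined in Sections \ref{s-prel} and \ref{s-crossed}. Recall that the \emph{Hopf center} of $H$ is its largest central Hopf subalgebra. Our main result is the following.

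\begin{theorem}\label{main}
Let \eqref{seq} be any exact sequence of tensor categories and let $O$ be the Hopf center of its induced Hopf algebra $H$. Put $G=\Spec O$, $\oH=H/HO^+$ and $\Gamma=\Gamma(\D)$. Then there exist
\begin{enumerate}[\rm(a)]
\item actions $\rhd$, $\lhd$ that make $(G,\Gamma)$ a matched pair,
\item a cocentral extension $P\to k\Gamma$ with kernel $\oH$,
\item a $(G,\Gamma)$-crossed action on $\D^P$ preserving the subcategory $\comod\oH$,
\end{enumerate}
such that \eqref{seq} is equivalent to
\begin{equation}\label{model}
(\comod\oH)^G\toto(\D^P)^{(G,\Gamma)}\toto\D .
\end{equation}
These data are unique up to isomorphism. Conversely, for any $G$ and $\oH$ and any data as in {\rm(a)--(c)}, the sequence \eqref{model} is exact.
\end{theorem}

The neutral component of $\D^P$ is $\D_e\boxtimes\comod\oH$. Hence \emph{every extension of tensor categories is a crossed extension of a Deligne product}. When $H$ is commutative the step (b) disappears, and the conclusion of \cite[Theorem 1.1]{N2} keeps its original form.

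\begin{theorem}\label{main-ab}
Let $G$ be an affine group scheme and let $\D$ be a tensor category. Up to equivalence, the abelian exact sequences $\Rep G\to\C\to\D$ with induced Hopf algebra $\mathcal O(G)$ are exactly the sequences $\Rep G\to\D^{(G,\Gamma)}\to\D$ defined by a matched pair $(G,\Gamma)$, with $\Gamma=\Gamma(\D)$, and a $(G,\Gamma)$-crossed action on $\D$.
\end{theorem}

Formal groups cannot be avoided. If $\Gamma$ is required to be an abstract group, Theorem \ref{main-ab} fails as soon as either finiteness or characteristic zero is dropped (Example \ref{ex-lie}). For finite tensor categories in characteristic zero, the groups in Theorem \ref{main} are ordinary finite groups and the crossed action is one in the sense of \cite{N1}.

\medbreak
Theorem \ref{main-ab} is proved in Section \ref{s-abelian}. Both actions of the matched pair are read off from one half-braiding on the vector space $\mathcal O(G)\ot k\Gamma$. Theorem \ref{main} is proved in Section \ref{s-general}. We show there that $O$ is an algebra in the Drinfeld center, so that $F$ factors as $\C\to\E\to\D$ with an abelian first step. We then lift the coend $\int^X X^*\ot X$ of $\D$ to an ind-object of $\C$ that commutes with $H$. A criterion established in Section \ref{s-inner} turns this into an equivalence $\E\cong\D^P$. Section \ref{s-hopf} contains special cases and an application to extensions of Hopf algebras of any dimension.

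\medbreak
Let us compare with earlier work. When $H$ is finite dimensional, exact sequences correspond to normal faithful Hopf monads on $\D$ \cite[Theorem 5.8]{BN}. Theorem \ref{main} determines the structure of the corresponding comonad for every $H$. The case where $H$ is a finite group algebra was studied in \cite[Theorem 1.2]{N2}, where the center of the group already appears.

Exact sequences of finite tensor categories are dual to exact factorizations \cite{BG}. For fusion categories, M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} describe the Grothendieck ring of an exact factorization by a matched pair. Etingof, Nikshych and Ostrik \cite{ENO} study twisted Deligne products of semisimple categories and reduce exact factorizations of fusion categories to successive graded extensions. This duality is not available when $H$ is infinite dimensional, and we do not use it. We work instead with adjoints on ind-completions, as do Shibata and Shimizu \cite{SS}. Hopf centers and cocenters were studied by Chirvasitu and Kasprzak \cite{CK}. Matched pairs formed by a commutative and a cocommutative Hopf algebra go back to Singer \cite{Si} and Takeuchi \cite{T2}.

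\section{Preliminaries on tensor categories and gradings}\label{s-prel}

Tensor categories are as in \cite[Definition 4.1.1]{EGNO}: locally finite, rigid, with $\End(\uno)=k$. We take them to be strict. Tensor functors are exact, $k$-linear and monoidal, hence faithful. Tensor subcategories are full and closed under subquotients, finite sums, tensor products and duals. The evaluations are $X^*\ot X\to\uno$ and $X\ot{}^*X\to\uno$. We write $\comod H$ for the category of finite dimensional right comodules.

The ind-completion $\hD$ of a tensor category $\D$ is, as an abelian category, the category of all comodules over a coalgebra. Its tensor product is exact and preserves colimits. Functors and natural transformations defined on $\D$ are extended to $\hD$ by filtered colimits. Direct sums of copies of $\uno$ are called \emph{trivial}. We identify them with vector spaces and move them past other objects by the flip. For $X\in\D$ and a vector space $M$ we have $\Hom(X,Y\ot M)=\Hom(X,Y)\ot M$. Sweedler's notation will abbreviate composites of morphisms.

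We use the following standard facts.
\begin{enumerate}[(F1)]
\item For $X,Y\in\D$, the map $\End(X)\ot\End(Y)\to\End(X\ot Y)$ is injective.
\item A natural family $h_X:Z\ot X\to X\ot Z$, $X\in\D$, with $h_\uno=\id$ and $h_{X\ot Y}=(X\ot h_Y)(h_X\ot Y)$ is invertible. Thus it is a half-braiding.
\item (Beck.) An exact faithful functor $\Phi$ between abelian categories that has a right adjoint $\Psi$ is comonadic. In particular, each object $N$ is the equalizer of $\Psi\Phi N\rightrightarrows\Psi\Phi\Psi\Phi N$. If $\Phi$ has a left adjoint, it is monadic.
\item In an abelian monoidal category with exact tensor product, the cokernel of a morphism between objects with duals has duals, namely the kernels of the transposed morphisms.
\end{enumerate}

\subsection{Multiplicative families}
Let $J:\E\to\D$ be a tensor functor and let $S$ be a $k$-algebra. A \emph{multiplicative family} on $J$ with values in $S$ is a natural transformation $\theta_V:JV\to JV\ot S$ such that, viewing $\theta_V$ in $\End(JV)\ot S$,
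$$\theta_\uno=1,\qquad\theta_{V\ot W}=(\theta_V)_{13}(\theta_W)_{23}.$$
By naturality with respect to evaluation and coevaluation, $\theta_V$ is invertible, and its inverse is the transpose of $\theta_{V^*}$. We say that $\theta$ is \emph{trivial on} $V$ if $\theta_V=\id\ot1$. Such objects form a tensor subcategory. The \emph{coefficients} of $V$ are the elements $(\xi\ot\id)(\theta_V)$, $\xi\in\End(JV)^*$.

\begin{lemma}\label{universal}
There is a universal multiplicative family $\theta$ on $J$. Its algebra $K(J)$ is spanned by coefficients, and it is a Hopf algebra with bijective antipode for which each $\theta_V$ is a coaction.

Let $\delta$ be the universal family on $\id_\D$ and let $K=K(\id_\D)$. Then $K$ is cocommutative, and the Hopf algebra map $\pi:K(J)\to K$ that classifies $\delta_{JV}$ is cocentral, that is, $\pi(p_{(1)})\ot p_{(2)}=\pi(p_{(2)})\ot p_{(1)}$.
\end{lemma}

\begin{proof}
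Take the spaces $\End(JV)^*$ as generators, and naturality and multiplicativity as relations. By (F1), a product of coefficients is a coefficient. The family $(\theta_V)_{12}(\theta_V)_{13}$ and the trivial family define the comultiplication and the counit. The family $\theta_V^{-1}$, with values in $K(J)^{\op}$, defines the antipode. Using ${}^*V$ in place of $V^*$ we get an antipode for $K(J)^{\op}$, so the antipode is bijective. By naturality, $\delta_X$ commutes with $\End(X)\ot1$. Hence $(\delta_{JV})_{12}$ commutes with $(\theta_V)_{13}$, which says that $\pi$ is cocentral. For $J=\id_\D$ it says that $K$ is cocommutative.
\end{proof}

\subsection{Gradings by formal groups}\label{ss-gradings}
A cocommutative Hopf algebra $K$ defines a \emph{formal group} $\Gamma$: for a commutative algebra $S$, let $\Gamma(S)$ be the group of group-like elements of the $S$-coalgebra $S\ot K$. We write $K=k\Gamma$. A \emph{$\Gamma$-grading} of $\D$ is a multiplicative family $\delta$ on $\id_\D$ that consists of coactions of $K$. If $K$ is a group algebra, this is a grading in the usual sense. The \emph{neutral component} $\D_e$ consists of the objects on which $\delta$ is trivial. The \emph{universal grading group} $\Gamma(\D)$ is defined by $k\Gamma(\D)=K(\id_\D)$.

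If a commutative algebra $S$ acts on $N\in\hD$, we say that $N$ \emph{has degree} $s\in\Gamma(S)$ when $\delta_N$ is the action of $s\in S\ot K$. The coefficients of $X\in\D$ form a finite dimensional subcoalgebra $K_X$. Its dual $S_X$ is a central subalgebra of $\End(X)$, and $X$ has degree
$$|X|:=\delta_X\in\Gamma(S_X).$$
The grading is \emph{faithful} if $K$ is the union of the $K_X$. The universal grading is faithful. For a faithful grading, every $s\in\Gamma(S)$ is the image of some $|X|$ under an algebra map $S_X\to S$.

\section{Exact sequences of tensor categories}\label{s-exact}

Let $F:\C\to\D$ be a tensor functor. Its \emph{kernel} $\C'$ consists of the objects $V$ with $FV$ trivial. The functor is \emph{dominant} if each object of $\D$ is a subobject, or equivalently a quotient, of some $FV$. It is \emph{normal} if, for each $V$, the largest trivial subobject of $FV$ is the image of a subobject of $V$. Two exact sequences ending in $\D$ are \emph{equivalent} if there is a tensor equivalence of their middle terms that commutes with the functors to $\D$ up to monoidal isomorphism.

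\subsection{The induced algebra and comonad}
The functor $F:\hC\to\hD$ has a lax monoidal right adjoint $R$, which preserves filtered colimits. Let $\eta$ and $\epsilon$ be the unit and the counit. Rigidity of $\C$ gives the projection isomorphisms
$$V\ot RX\cong R(FV\ot X),\qquad RX\ot V\cong R(X\ot FV),\qquad V\in\hC,\ X\in\hD.$$
The algebra $A=R\uno$, with the half-braiding $\sigma_V:A\ot V\cong RFV\cong V\ot A$, is a commutative algebra in the Drinfeld center of $\hC$; cf.\ \cite[Section 6]{BN}. Each $RX$ is an $A$-bimodule whose left action is the right action preceded by $\sigma_{RX}$. In the same way every right $A$-module is a bimodule, and $\hC_A$ is monoidal under $\ot_A$.

The functor $F$ is dominant if and only if $\epsilon$ is an epimorphism, that is, if and only if $R$ is faithful. By duality, $F$ is normal if and only if every morphism $FV\to\uno$ factors through the image of a quotient of $V$ lying in $\C'$. By adjunction,
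\begin{equation}\label{normal}
F\text{ is normal if and only if }FR\uno\text{ is trivial.}
\end{equation}

For the rest of this section we assume that \eqref{seq} is exact. Then $A$ is the right $H$-comodule algebra $H$, and
\begin{equation}\label{sigma}
F\sigma_U(h\ot u)=u_{(0)}\ot\mathcal S(u_{(1)})\,h\,u_{(2)},\qquad U\in\hC',
\end{equation}
where $\mathcal S$ is the antipode \cite[Example 6.3]{BN}. Let $T=FR$, a monoidal comonad on $\hD$ with comultiplication $\Delta$ and counit $\epsilon$. By (F3), $\hC$ is the monoidal category of $T$-comodules. We have $T\uno=H$ as a bialgebra. Each $TX$ is an $H$-bimodule in $\hD$, and we denote the two actions by $\ell_h$ and $r_h$, $h\in H$.

\begin{lemma}\label{basic}
The functor $R$ is exact and faithful. It induces a monoidal equivalence $\hD\to\hC_A$ and an equivalence $\hD\to{}_A\hC$. The canonical morphisms
$$TX\ot_HTY\to T(X\ot Y),\qquad TX\ot_Hk\to X,\qquad k\ot_HTX\to X$$
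are isomorphisms.
\end{lemma}

\begin{proof}
Let $q:Y\to X$ be an epimorphism in $\D$. Pulling back ${}^*X\ot q$ along the coevaluation, we get an epimorphism $W\to\uno$ such that $X\ot W\to X$ factors through $q$. Since $R$ is faithful, the image of $RW\to A$ is a nonzero right ideal and right coideal of $H$. By the fundamental theorem on Hopf modules it is all of $H$. Hence $RX\ot RW\to RX\ot A\to RX$ is an epimorphism. It factors through $Rq$, so $Rq$ is an epimorphism. Thus $R$ is exact on $\D$, and therefore on $\hD$.

The equivalences follow from (F3), because the monad $RF$ is isomorphic to $-\ot A$ and to $A\ot-$. The morphism $RX\ot_ARY\to R(X\ot Y)$ and the last two morphisms of the statement are invertible on the image of $F$, by the projection isomorphisms. All functors involved are right exact, and every object has a presentation by objects in the image of $F$. So they are always invertible.
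\end{proof}

\begin{lemma}\label{homs}
Let $X\in\D$ and $Y\in\hD$. The map $u\ot h\mapsto r_hT(u)$ is a bijection from $\Hom(X,Y)\ot H$ onto the space of left $H$-linear morphisms $TX\to TY$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $T({}^*X)$ is dual to $TX$ as a bimodule. So the left linear morphisms $TX\to TY$ correspond to the morphisms $\uno\to T({}^*X\ot Y)$, compatibly with the map of the statement. We may therefore take $X=\uno$. The largest trivial subobject of $TY$ is $FU$ for a subobject $U\subseteq RY$. The adjoint morphism $FU\to Y$ factors through the largest trivial subobject $Y_0$ of $Y$. Hence $FU=TY_0=\Hom(\uno,Y)\ot H$.
\end{proof}

\begin{lemma}\label{descent}
Let $M\in\hD$. Restriction along $F$ is a bijection from the natural transformations $X\to X\ot M$ on $\D$ onto the natural transformations $b_V:FV\to FV\ot M$ on $\C$ such that $b_{U\ot V}=FU\ot b_V$ for all $U\in\C'$.
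\end{lemma}

\begin{proof}
A restriction satisfies the condition because $FU$ is trivial, and restriction is injective because $F$ is dominant. Let $b$ be given. By Lemma \ref{basic}, $\epsilon_X$ is the coequalizer of the two morphisms $F(A\ot RX)\rightrightarrows FRX$ given by the action of $A$ and by the counit of $H$. Both commute with $b$. So there is a natural $b'_X$ with $b'_X\epsilon_X=(\epsilon_X\ot M)b_{RX}$. Composing with $F\eta_V$ we get $b'_{FV}=b_V$.
\end{proof}

\subsection{Subcategories that meet the kernel trivially}

\begin{proposition}\label{embedding}
Let $\C_1\subseteq\C$ be a tensor subcategory such that all objects of $\C_1\cap\C'$ are trivial. Then $F$ restricts to an equivalence of $\C_1$ with a tensor subcategory of $\D$.
\end{proposition}

\begin{proof}
We first claim that if $V\in\C$ is simple, then every composition factor $Y$ of $FV$ is a quotient of $FV$. Let $X$ be a simple quotient of $FV$. Then $V\subseteq RX$, so $Y$ is a subquotient of $TX$. On the other hand, $TX$ is a quotient of $TFV\cong FV\ot H$. It suffices to show that $Y$ is a quotient of $TX$.

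By Lemma \ref{basic}, $M\mapsto FM\ot_Hk$ is an equivalence $\hC_A\to\hD$ of left $\hC$-module categories. It induces an equivalence $\Phi_\ell$ from ${}_A\hC_A$ to the category of left $H$-modules in $\hD$. Symmetrically, $\Phi_r(M)=k\ot_HFM$ is an equivalence from ${}_A\hC_A$ to the category of right $H$-modules in $\hD$. For the bimodule $M=RX\ot A$, with the outer actions,
$$\Phi_\ell(M)=TX,\qquad\Phi_r(M)=X\ot H.$$
The socle filtration of $TX$ in $\hD$ and the isotypic components of its layers are $H$-stable. So $M$ has a simple subquotient $M'$ such that $\Phi_\ell(M')$ is a sum of copies of $Y$. A simple subquotient of $X\ot H$ has the form $X\ot W$ with $W$ a simple $H$-module, and is thus a quotient of $X\ot H$. Therefore $M'$ is a quotient of $M$, and the claim follows.

For $V\in\C_1$, normality and the hypothesis give $\Hom(\uno,FV)=\Hom(\uno,V)$. By rigidity, $F$ is fully faithful on $\C_1$. Let $V\in\C_1$ be simple and let $Y\subseteq FV$ be a simple subobject. The claim gives a nonzero endomorphism $FV\to Y\to FV$. It is a scalar, so $FV=Y$.

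It follows that, for any $V\in\C_1$, each simple subobject of $FV$ is the image of a simple subobject of $V$. Induction on the length of $V$ shows that $F(\C_1)$ is closed under subobjects, and hence under subquotients.
\end{proof}

\section{Crossed actions and cocentral extensions}\label{s-crossed}

\subsection{Crossed actions of matched pairs}
Let $G$ be an affine group scheme, $O=\mathcal O(G)$, and let $\bg\in G(O)$ be the tautological point. Let $\Gamma$ be a formal group. We say that $(G,\Gamma)$ is a \emph{matched pair} if we are given matched pair structures on $(G(S),\Gamma(S))$, natural in the commutative algebra $S$.

A \emph{$k$-linear right action} of $G$ on a tensor category $\E$ is a $k$-linear, colimit preserving comonad $(T,\Delta,\epsilon)$ on $\hE$ with a natural action $r$ of $O$ on the objects $TX$, subject to the following conditions. Let $f\ot f'\in O\ot O$ act on $TTX$ by $T(r_f)r_{f'}$. Then $\epsilon_X$ and $\Delta_X$ are linear along the counit and the comultiplication of $O$, and they induce isomorphisms
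\begin{equation}\label{action}
TX\ot_Ok\cong X,\qquad TX\ot_O(O\ot O)\cong TTX.
\end{equation}
Thus $TX$ is the family, parametrized by $G$, of the translates of $X$.

Suppose that $(G,\Gamma)$ is a matched pair and that $\E$ is $\Gamma$-graded. For $X\in\E$, the algebra $S_X\ot O$ acts on $TX$ by $u\ot f\mapsto T(u)r_f$. The point $|X|\rhd\bg$ is an algebra map $O\to S_X\ot O$, and so it defines a second natural action $\ell$ of $O$ on $TX$. We regard $TX$ as a bimodule through $\ell$ and $r$.

\begin{definition}
A \emph{$(G,\Gamma)$-crossed action} on $\E$ is a $k$-linear right action $T$ of $G$, with the structure of a monoidal comonad, such that:
\begin{enumerate}[(C1)]
\item $TX$ has degree $|X|\lhd\bg\in\Gamma(S_X\ot O)$ for every $X\in\E$;
\item the lax monoidal structure induces isomorphisms of right $O$-modules $O\to T\uno$ and $TX\ot_OTY\to T(X\ot Y)$.
\end{enumerate}
The \emph{crossed extension} $\E^{(G,\Gamma)}$ is the monoidal category of those $T$-comodules whose underlying object is in $\E$.
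\end{definition}

By naturality, if $N\in\hE$ has degree $s\in\Gamma(S)$, then $TN$ has degree $s\lhd\bg$ and its left action is given by $s\rhd\bg$.

\begin{remark}\label{finite-case}
If $G$ and $\Gamma$ are finite groups, the idempotents of $O$ decompose $T$ as $\bigoplus_{g\in G}\rho^g$. Then \eqref{action} gives $\rho^e\cong\id$ and $\rho^{gh}\cong\rho^h\rho^g$, (C1) says that $\rho^g(\E_s)\subseteq\E_{s\lhd g}$, and (C2) gives
$$\uno\cong\rho^g(\uno),\qquad\rho^{t\rhd g}(X)\ot\rho^g(Y)\cong\rho^g(X\ot Y),\quad Y\in\E_t.$$
The axioms of a monoidal comonad are the coherence conditions of \cite[Section 4]{N2}, and comodules are equivariant objects. So we recover the definitions of \cite{N1}. For any $G$, if the grading is trivial we get the equivariantization $\E^G$.
\end{remark}

\begin{proposition}\label{converse}
For every crossed action, $\E^{(G,\Gamma)}$ is a tensor category and $\Rep G\to\E^{(G,\Gamma)}\to\E$ is an exact sequence, with induced Hopf algebra $O$ and comonad $T$.
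\end{proposition}

\begin{proof}
Since $\rhd$ is an action, the isomorphisms in (C2) are also left linear. Thus $T$ is a strong monoidal functor into the category of $O$-bimodules in $\hE$. For a bimodule $N$ and $X\in\E$, the bimodule morphisms $N\to TX$ correspond to the bimodule morphisms $T(X^*)\ot_ON\to O$. As $T$ is right exact, this shows that it is left exact.

So the $T$-comodules in $\hE$ form an abelian monoidal category with exact tensor product. Let $\lambda:N\to TN$ be a comodule. If $Y\subseteq N$ has finite length, then $\lambda^{-1}(TY)$ is a subcomodule contained in $Y$, and these subcomodules exhaust $N$. Hence the category of all comodules is the ind-completion of $\E^{(G,\Gamma)}$.

To prove rigidity we check that $T$ is a Hopf comonad in the sense of \cite{BLV}. Let $X\in\E$ and $s=|X|$. By \eqref{action}, $TTX$ is the pullback of $TX$ along the multiplication $(g,h)\mapsto gh$. The outer right and left actions on $TTX$ are given by the points $h$ and $(s\lhd g)\rhd h=(s\rhd g)^{-1}(s\rhd gh)$. Both maps
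$$(g,h)\mapsto(gh,h),\qquad(g,h)\mapsto\bigl(gh,(s\rhd g)^{-1}(s\rhd gh)\bigr)$$
are automorphisms of the scheme $G\times G$ over $S_X$. So $\Delta_X$ and the outer actions induce isomorphisms $TX\ot O\cong TTX\cong O\ot TX$. By (C2), the canonical morphisms
\begin{equation}\label{fusion}
V\ot TY\to T(V\ot Y),\qquad TY\ot V\to T(Y\ot V)
\end{equation}
are invertible when $V$ is a cofree comodule. Every comodule is the kernel of a morphism between cofree ones, so they are invertible for all comodules $V$.

Let $V\in\E^{(G,\Gamma)}$. The mate of the inverse of the first morphism in \eqref{fusion} lifts the adjunction $V^*\ot-\dashv V\ot-$ from $\hE$ to comodules (see \cite[Section 3]{BLV}, in dual form). Let $D$ be the lifted left adjoint and $V'=D(\uno)$. Then $\coev:\uno\to V\ot V'$ is colinear. For a comodule $N$, the adjoint $D(N)\to V'\ot N$ of $\coev\ot N$ is colinear, and it is the identity on underlying objects. Hence the evaluation $V'\ot V=D(V)\to\uno$ is colinear, and $V'$ is a left dual of $V$. Right duals are obtained symmetrically.

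The forgetful functor is dominant because $\epsilon$ is an epimorphism. It is normal by \eqref{normal}, because $T\uno=O$. On trivial objects $T$ is the monoidal comonad $-\ot O$, so the kernel is $\comod O=\Rep G$.
\end{proof}

\subsection{The categories $\D^P$}\label{ss-DP}
Let $\D$ be $\Gamma$-graded and let $K=k\Gamma$. A \emph{cocentral extension} of $K$ is a Hopf algebra $P$ with bijective antipode and a cocentral Hopf algebra map $\pi:P\to K$ such that the cotensor product $-\cotK P$ is exact and faithful. Its \emph{kernel} is the Hopf subalgebra $P_e=k\cotK P$.

The Deligne product $\D\boxtimes\comod P$ is the category of objects $X\in\D$ with a coaction $\theta:X\to X\ot P$. Let $\D^P$ be the tensor subcategory defined by
$$(X\ot\pi)\theta=\delta_X.$$
The morphisms $\delta_X$ are $P$-colinear by naturality, so $\D^P$ is $\Gamma$-graded. Its neutral component is $\D_e\boxtimes\comod P_e$.

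Since $\pi$ is cocentral, the forgetful functor has the right adjoint $X\mapsto X\cotK P$ on ind-completions. This functor is faithful and sends $\uno$ to $P_e$. By \eqref{normal},
$$\comod P_e\toto\D^P\toto\D$$
is an exact sequence.

A crossed action $T$ on $\D^P$ \emph{preserves} $\comod P_e$ if it maps this subcategory into its ind-completion. In that case the composite $(\D^P)^{(G,\Gamma)}\to\D^P\to\D$ is dominant. It is normal by \eqref{normal}, because the image of $T(P_e)$ in $\hD$ is trivial. Its kernel is $(\comod P_e)^G$. This proves the last assertion of Theorem \ref{main}.

\section{Abelian extensions $\Rep G\to\C\to\E$}\label{s-abelian}

In this section $\Rep G\to\C\to\E$ is an exact sequence with commutative induced Hopf algebra $O=\mathcal O(G)$. We let $T$, $\ell$, $r$ be as in Section \ref{s-exact}. The following statement is slightly more general than Theorem \ref{main-ab}, in view of its use in Section \ref{s-general}.

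\begin{theorem}\label{abelian}
Let $\delta$ be a faithful $\Gamma$-grading of $\E$, let $K=k\Gamma$, and let $\N$ be a class of objects of $\E_e$. Assume that:
\begin{enumerate}[\rm(i)]
\item for $X\in\N$, the family $\delta$ is trivial on $TX$ and $\ell=r$ on $TX$;
\item every multiplicative family on $\id_\E$ that is trivial on $\N$ is the image of $\delta$ under an algebra map.
\end{enumerate}
Then there is a unique matched pair structure on $(G,\Gamma)$ for which $T$ is a crossed action. The given sequence is equivalent to $\Rep G\to\E^{(G,\Gamma)}\to\E$.
\end{theorem}

\begin{proof}
\emph{The action of $G$.} Since $\epsilon$ and $\Delta$ are monoidal, they are linear along the counit and the comultiplication of $O$, both for the right and for the left actions. The first isomorphism in \eqref{action} is in Lemma \ref{basic}. The second is equivalent to the invertibility of $TX\ot O\to TTX$, $x\ot f\mapsto r_f\Delta_X(x)$, and this morphism is the image in $\hE$ of the projection isomorphism $RX\ot A\cong RTX$. Thus $(T,r)$ is a $k$-linear right action.

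\smallskip
\emph{The maps $\rhd$ and $\lhd$.} Let $X\in\E$, $f\in O$ and $a\in K$. The morphism $TX\to TX\ot K$, $x\mapsto fx_{(0)}\ot ax_{(1)}$, is left $O$-linear. By Lemma \ref{homs} there is a unique element $\phi_X(f\ot a)=\sum_iu_i\ot f_i\ot a_i$ of $\End(X)\ot O\ot K$ such that
\begin{equation}\label{phi}
fx_{(0)}\ot ax_{(1)}=\sum_iT(u_i)(x)f_i\ot a_i.
\end{equation}
This defines $\phi_X\in\End(X)\ot\End_k(O\ot K)$. By uniqueness, $\phi$ is natural and $\phi_\uno=1$. On $T(X\ot Y)=TX\ot_OTY$ we have
$$fx_{(0)}\ot_Oy_{(0)}\ot ax_{(1)}y_{(1)}=\sum_iT(u_i)(x)\ot_Of_iy_{(0)}\ot a_iy_{(1)},$$
so that $\phi_{X\ot Y}(f\ot a)=\sum_iu_i\ot\phi_Y(f_i\ot a_i)$. Thus $\phi$ is a multiplicative family with values in $\End_k(O\ot K)^{\op}$. It is trivial on $\N$ by (i). By (ii), it is induced by a right action $m\ot b\mapsto m\cdot b$ of $K$ on $O\ot K$.

For $s=\sum_is_i\ot b_i\in\Gamma(S)$ and $g\in G(S)$, define a linear map $s\rhd g:O\to S$ and an element $s\lhd g\in S\ot K$ by
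\begin{align*}
(s\rhd g)(f)&=\sum_is_i\,(g\ot\varepsilon)\bigl((f\ot1)\cdot b_i\bigr),\\
s\lhd g&=\sum_is_i\,(g\ot\id)\bigl((1\ot1)\cdot b_i\bigr).
\end{align*}
These formulas are natural in $S$. By \eqref{phi}, if $N\in\hE$ has degree $s$, then
\begin{equation}\label{points}
\ell=s\rhd\bg\quad\text{and}\quad\delta=s\lhd\bg\quad\text{on }TN.
\end{equation}
For $X\in\E$, the algebra $S_X\ot O$ acts faithfully on $TX$, by Lemma \ref{homs}. Since $\ell$ is an action and $\delta$ is a coaction, $|X|\rhd\bg$ is an algebra map and $|X|\lhd\bg$ is group-like. The grading is faithful, so every pair $(s,g)$ is the image of some $(|X|,\bg)$. Therefore $s\rhd g\in G(S)$ and $s\lhd g\in\Gamma(S)$ in general. For the same reason \eqref{points}, which holds for any crossed action, determines $\rhd$ and $\lhd$.

\smallskip
\emph{The matched pair identities.} It is enough to check them on universal points. Let $X,Y\in\E$ and $S=S_X\ot S_Y\ot O$, with the points $s=|X|$, $t=|Y|$ and $g=\bg$. By (F1) and Lemma \ref{homs}, $S$ acts faithfully on $T(X\ot Y)=TX\ot_OTY$. In this tensor product the right action on $TX$ agrees with the left action on $TY$. So $S_X\ot O$ acts on the first factor through the map to $S$ that takes $(|X|,\bg)$ to $(s,t\rhd g)$. We compute the left action and the degree factor by factor, and compare with \eqref{points} for $X\ot Y$, which has degree $st$. This gives
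$$st\rhd g=s\rhd(t\rhd g),\qquad st\lhd g=(s\lhd(t\rhd g))(t\lhd g).$$
From $T\uno=O$ we get $e\rhd g=g$.

Next let $S=S_X\ot O\ot O$, with $s=|X|$ and the two tautological points $g$, $h$. By \eqref{action}, $S$ acts faithfully on $TTX$, which is generated by the image of $\Delta_X$. Applying \eqref{points} twice, we see that $TTX$ has degree $(s\lhd g)\lhd h$ and that its inner and outer left actions are $s\rhd g$ and $(s\lhd g)\rhd h$. The morphism $\Delta_X$ is linear along the map that takes $(|X|,\bg)$ to $(s,gh)$. It also commutes with $\delta$ and is linear for the left actions. Hence
$$s\lhd gh=(s\lhd g)\lhd h,\qquad s\rhd gh=(s\rhd g)((s\lhd g)\rhd h).$$
The same argument with $\epsilon_X$ gives $s\lhd e=s$.

Thus $(G,\Gamma)$ is a matched pair. Conditions (C1) and (C2) follow from \eqref{points} and Lemma \ref{basic}. Finally, $\C$ is the category of $T$-comodules in $\E$ by (F3).
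\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}]
Apply Theorem \ref{abelian} to the universal grading of $\E=\D$, with $\N=\{\uno\}$. The converse is Proposition \ref{converse}.
\end{proof}

\section{Extensions of the form $\D^P$}\label{s-inner}

In this section $\D$ carries its universal grading $\delta$ and $K=k\Gamma(\D)$. We give a criterion for an extension of $\D$ to be equivalent to some $\D^P$.

\subsection{The coend}
Write $\D=\comod C$ as an abelian category, for a coalgebra $C$. Let $\Lx$ be the category of left exact $k$-linear functors $\D\to\hD$. The functor $N\mapsto N(C)$ is an equivalence of $\Lx$ with the category of $C$-bicomodules \cite{T1}. So $\Lx$ is the ind-completion of $\D^{\op}\boxtimes\D$, with $X\boxtimes Y$ corresponding to $\Hom(X,-)\ot Y$. Kernels in $\Lx$ are computed pointwise.

Let $\Lambda,\Lambda':\Lx\to\hD$ be the colimit preserving functors with
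$$\Lambda(X\boxtimes Y)=Y\ot{}^*X,\qquad\Lambda'(X\boxtimes Y)=X^*\ot Y.$$
They are exact, since a biexact bifunctor induces an exact functor on the Deligne product \cite[Proposition 1.11.2]{EGNO}. They are faithful, since they kill no simple object. By the Yoneda lemma, their right adjoints are $M\mapsto M\ot-$ and $M\mapsto-\ot M$, respectively. Hence the coend
$$L=\Lambda'(\id)=\int^XX^*\ot X$$
carries a natural transformation $\beta_X:X\to X\ot L$, universal among natural transformations $X\to X\ot M$.

\begin{lemma}\label{coend}
\begin{enumerate}[\rm(i)]
\item If $Z\in\D$ is simple, then $Z^*\ot Z\subseteq L$.
\item There are isomorphisms $h_X:L\ot X\to X\ot L$ such that $\beta_{M\ot X}=(M\ot h_X)(\beta_M\ot X)$ for all $M\in\hD$ and $X\in\D$.
\item If $M\in\hD$ and $\beta_M=M\ot\beta_\uno$, then $M$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply $\Lambda'$ to the inclusion $\Hom(Z,-)\ot Z\subseteq\id$.

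(ii) The transpose $M\to M\ot X\ot L\ot X^*$ of $\beta_{M\ot X}$ is natural in $M$. So there is a unique $h_X$ satisfying the formula. By uniqueness, (F2) applies.

(iii) Let $t=\Hom(\uno,-)\ot\uno\subseteq\id$ and let $N=\id/t$ in $\Lx$. The unit $N\to-\ot\Lambda'N$ is a monomorphism. So the composite $\alpha_X:X\to X\ot\Lambda'N$ has kernel $tX$, and in particular $\alpha_\uno=0$. Since $\alpha$ factors through $\beta$, we get $\alpha_M=M\ot\alpha_\uno=0$. Thus $M=tM$.
\end{proof}

\subsection{Module functors}
Let $\D_0$ be the tensor subcategory generated by the finite length subobjects of $L$. Let $\Lx_0$ be the category of those $N\in\Lx$ equipped with a right $\D_0$-module structure $N(X)\ot U\cong N(X\ot U)$. The endofunctors $N\mapsto N(-)\ot U$ and $N\mapsto N(-\ot U)$ of $\Lx$ have both adjoints. So $\Lx_0$ is abelian, with kernels and colimits computed in $\Lx$.

The functor $\hD\to\Lx_0$, $M\mapsto M\ot-$, has a left adjoint $\Lambda_0$. Indeed, $\Lambda_0N$ is the quotient of $\Lambda N$ by the relations expressing that $N\to\Lambda_0N\ot-$ is a morphism of module functors. The next proposition is an analogue of Radford's theorem on freeness over Hopf subalgebras that contain the coradical \cite{Ra}.

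\begin{proposition}\label{flat}
The functor $\Lambda_0:\Lx_0\to\hD$ is exact and faithful.
\end{proposition}

\begin{proof}
For a simple object $Z$, let $\D_Z$ consist of the objects $X$ with $Z^*\ot X\in\D_0$. It is closed under sums, subquotients and right multiplication by $\D_0$. It contains $Z$ by Lemma \ref{coend}(i). Let $t_ZX$ be the largest subobject of $X$ in $\D_Z$. By rigidity, $t_Z(X\ot U)=t_ZX\ot U$ for $U\in\D_0$. So each $N\in\Lx_0$ has the subobject $Nt_Z$. If $N\neq0$, then $Nt_Z\neq0$ for some $Z$, by left exactness.

Every $X$ is the equalizer of the two morphisms
$$Z\ot Z^*\ot X\rightrightarrows Z\ot Z^*\ot Z\ot Z^*\ot X$$
that insert a coevaluation. For $X\in\D_Z$, we apply $N$ and take out the factors $Z^*\ot Z$ and $Z^*\ot X$, which lie in $\D_0$. We get $N(X)\cong W(N)\ot X$, where $W(N)$ is the equalizer of the two morphisms
$$N(Z)\ot Z^*\rightrightarrows N(Z)\ot Z^*\ot Z\ot Z^*$$
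given by $N(\coev\ot Z)\ot Z^*$ and $N(Z)\ot Z^*\ot\coev$. Thus $Nt_Z\cong W(N)\ot t_Z$ in $\Lx_0$, naturally in $N$. The functor $W$ is left exact, $W(Nt_Z)=W(N)$, and $W(M\ot-)=M$.

Let $M\in\hD$ be injective. We claim that every exact sequence
$$0\to M\ot-\to N'\to Nt_Z\to0$$
in $\Lx_0$ splits. Since $\Lambda$ is exact, $M\ot-$ is injective in $\Lx$. So the sequence splits in $\Lx$, and it stays exact when evaluated at $Z$. Hence $0\to M\to W(N')\to W(N)\to0$ is exact, and it splits because $M$ is injective. A section gives a morphism
$$Nt_Z\cong W(N)\ot t_Z\to W(N')\ot t_Z\cong N't_Z\subseteq N'$$
in $\Lx_0$, which proves the claim.

By the claim, a morphism to $M\ot-$ defined on a proper subobject $N''$ of an object $N$ extends to the preimage of a nonzero subobject $(N/N'')t_Z$. By Zorn's lemma, $M\ot-$ is injective in $\Lx_0$. Therefore $\Lambda_0$ is exact.

Finally, let $Nt_Z\neq0$ and embed $W(N)$ in an injective object $M$. The inclusion $Nt_Z\subseteq M\ot-$ extends to $N$, so $\Lambda_0N\neq0$.
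\end{proof}

\subsection{The criterion}

\begin{theorem}\label{inner}
Let $\E'\to\E\overset{J}{\to}\D$ be an exact sequence. Suppose that there are an object $\tL\in\hE$ and a natural transformation $\tb_V:V\to V\ot\tL$ such that:
\begin{enumerate}[\rm(i)]
\item $J\tL=L$ and $J\tb_V=\beta_{JV}$;
\item the tensor subcategory $\E_0$ generated by $\tL$ has only trivial objects in common with $\E'$.
\end{enumerate}
Then $P=K(J)$ is a cocentral extension of $K$, and $V\mapsto(JV,\theta_V)$ is a tensor equivalence $\E\to\D^P$. Moreover, the functor $C\cotK-$ is exact and faithful.
\end{theorem}

\begin{proof}
Let $R$ be the right adjoint of $J$ and let $T=JR$. By Proposition \ref{embedding}, $J$ restricts to an equivalence $\E_0\to\D_0$. The projection isomorphisms then make $T$ an object of $\Lx_0$.

Call a natural transformation $\alpha_V:JV\to M\ot JV$ \emph{linear} if $\alpha_{V\ot U}=\alpha_V\ot JU$ for all $U\in\E_0$. The formulas
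$$\alpha_V=a_{JV}\,J\eta_V,\qquad a_X=(M\ot\epsilon_X)\,\alpha_{RX}$$
give a bijection between linear transformations $\alpha$ and morphisms $a:T\to M\ot-$ in $\Lx_0$. So $Q=\Lambda_0T$ carries a universal linear transformation $\alpha$. We shall identify it with $\theta$.

\smallskip
\emph{Step 1: $\theta$ is linear.} Let $X=JV$. We use the naturality of $\theta$ with respect to $\tb_V$, and then that of $\beta$ with respect to the endomorphisms of $X$:
$$(\theta_V)_{13}(\theta_{\tL})_{23}\,(\beta_X\ot1)=(\beta_X\ot1)\,\theta_V=(\theta_V)_{13}\,(\beta_X\ot1).$$
We may cancel $(\theta_V)_{13}$. Since $J$ is dominant, the universal property of $L$ gives $\theta_{\tL}=\id\ot1$. Hence $\theta$ is trivial on $\E_0$, and so it is linear.

\smallskip
\emph{Step 2: $Q$ is trivial.} We use the naturality of $\alpha$ with respect to $\tb_V$, its linearity, and the naturality of $\beta$ with respect to $\alpha_V$:
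$$(Q\ot\beta_X)\alpha_V=\alpha_{V\ot\tL}\,\beta_X=(\alpha_V\ot L)\beta_X=\beta_{Q\ot X}\,\alpha_V.$$
Cancelling the isomorphism $Q\ot h_X$ of Lemma \ref{coend}(ii), we obtain
$$(Q\ot\beta_\uno\ot X)\alpha_V=(\beta_Q\ot X)\alpha_V.$$
By the universality of $\alpha$, $\beta_Q=Q\ot\beta_\uno$. So $Q$ is trivial, by Lemma \ref{coend}(iii).

\smallskip
\emph{Step 3: $Q=P$.} For fixed $V$, the transpose $JW\to{}^*JV\ot Q\ot JV\ot JW$ of $\alpha_{V\ot W}$ is natural and linear in $W$. So there is a unique $c_V:JV\ot Q\to Q\ot JV$ with
$$\alpha_{V\ot W}=(c_V\ot JW)(JV\ot\alpha_W)\quad\text{for all }W.$$
By Step 2 and uniqueness, $c$ is a multiplicative family on $J$ with values in $\End_k(Q)$. It is thus induced by an action of $P$ on $Q$. Taking $W=\uno$, we see that $\alpha$ is the image of $\theta$ under the map $P\to Q$, $p\mapsto p\cdot\alpha_\uno$. By Step 1, $\theta$ is the image of $\alpha$ under a map $Q\to P$. The two maps are mutually inverse, because $\alpha$ is universal and $P$ is spanned by coefficients.

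We have shown that $\Lambda_0T=P$, with unit
$$u_X=(\epsilon_X\ot P)\,\theta_{RX}:TX\to X\ot P.$$
The hypotheses also hold for $J=\id_\D$. Therefore $\Lambda_0(\id)=K$, with unit $\delta$, and on vector spaces the comonad $M\mapsto\Lambda_0(M\ot-)$ is $K\ot-$.

\smallskip
\emph{Step 4: conclusion.} By Proposition \ref{flat} and (F3), $u_X$ is the equalizer of $\delta_X\ot P$ and $X\ot\Lambda_0(u)$. Here $\Lambda_0(u):P\to K\ot P$ is the unique map $w$ with $(X\ot w)u_X=(\delta_X\ot P)u_X$ for all $X$, namely $w=(\pi\ot\id)\Delta$. So $u$ is an isomorphism
\begin{equation}\label{cotensor}
TX\cong X\cotK P.
\end{equation}

Also by (F3), $\Lambda_0$ identifies $\Lx_0$ with a category of comodules, and a $K$-comodule $M$ corresponds to the functor $-\cotK M$. Evaluation at $C$ is exact and faithful on $\Lx$. Hence $M\mapsto C\cotK M$ is exact and faithful. By \eqref{cotensor},
$$C\cotK(M\cotK P)\cong T(C\cotK M).$$
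Since $T$ is exact and faithful, so is $-\cotK P$. With Lemma \ref{universal}, this shows that $P$ is a cocentral extension.

The functor $V\mapsto(JV,\theta_V)$ is monoidal and commutes with the comonadic functors to $\hD$. The induced morphism of comonads is the isomorphism \eqref{cotensor}. So the functor is an equivalence.
\end{proof}

\section{Arbitrary extensions $\C'\to\C\to\D$}\label{s-general}

We return to an arbitrary exact sequence \eqref{seq}, with the notation of Section \ref{s-exact}. Let $O$ be the Hopf center of $H$, which is the largest subcoalgebra contained in the center $Z(H)$, and let $G=\Spec O$.

\subsection{The Hopf center}
The two assertions of the next lemma are known; see \cite{CK} and \cite[Proposition 3.12]{AG}. We give proofs valid in every characteristic. The use of translations in (ii) comes from \cite{AG}.

\begin{lemma}\label{center}
\begin{enumerate}[\rm(i)]
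\item Every central right coideal $U$ of $H$ is contained in $O$.
\item $H$ is faithfully flat over $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $z\in U$, the element $\Delta(z)$ commutes with $\Delta(H)$ and with $H\ot1$. These generate $H\ot H$. So the coefficient coalgebra of $U$, which contains $U$, is central.

(ii) By passing to a directed union, we may replace $O$ with a finitely generated Hopf subalgebra. Let $\M$ be the category of right $O$-modules in right $H$-comodules. For $M\in\M$, the fundamental theorem on Hopf modules gives a natural isomorphism of $H$-modules
$$M\ot_OH\cong(M/MO^+)\ot H.$$
Let $\mathfrak p$ be a minimal prime of $O$. Group schemes of finite type are local complete intersections \cite[III, \S3, no.~6]{DG}, so $O_{\mathfrak p}$ is self-injective. Hence the inclusion $O_{\mathfrak p}\to H_{\mathfrak p}$ splits as a map of modules. Any epimorphism $q$ of $O_{\mathfrak p}$-modules onto $M_{\mathfrak p}$ is then a retract of $q\ot_{O_{\mathfrak p}}H_{\mathfrak p}$, which splits because its target is free over $H_{\mathfrak p}$. So $M_{\mathfrak p}$ is projective.

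In particular $H_{\mathfrak p}$ is flat and nonzero, and therefore $M\mapsto M/MO^+$ is exact on $\M$. Since $M$ is a quotient of $M\ot O$ in $\M$, we get $\Tor_1^O(M,k)=0$. Twisting the action by a left translation of $\Spec O$ preserves $\M$. So $\Tor_1^O(M,O/\mathfrak m)=0$ for every maximal ideal $\mathfrak m$. Each object of $\M$ is a directed union of subobjects that are finitely generated over $O$, and it follows that each object is flat. Thus $H$ and $H/O$ are flat, which proves (ii).
\end{proof}

\begin{lemma}\label{stable}
For every $V\in\C$ we have $\sigma_V(O\ot V)\subseteq V\ot O$. Hence $O\subseteq A$ is a subalgebra in the Drinfeld center of $\hC$.
\end{lemma}

\begin{proof}
Let $X=FV$ and $z\in Z(H)$. By Lemma \ref{homs}, the right $H$-linear endomorphisms of $TX$ are spanned by the morphisms $\ell_hT(u)$, so $\ell_z$ is central among them. Under the projection isomorphism $TX\cong X\ot H$ they form the algebra $\End(X)\ot H$. Hence $\ell_z\in\End(X)\ot Z(H)$. By the definition of $\sigma$, we have $F\sigma_V(z\ot x)=\ell_z(x\ot1)$.

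It follows that the image of the morphism $V^*\ot O\ot V\to A$ obtained by transposing $\sigma_V$ lies in $Z(H)$. This image is a subobject of $A$, that is, a right coideal. By Lemma \ref{center}(i) it lies in $O$. The last assertion follows from (F2).
\end{proof}

\subsection{Factorization of $F$}
By Lemma \ref{stable}, $\hC_O$ is a monoidal category, and $F$ is the composite of the monoidal functors
$$F_O=-\ot O:\hC\to\hC_O,\qquad J=-\ot_OA:\hC_O\to\hC_A\cong\hD.$$
Explicitly, $JM=FM\ot_Ok$. Let $\E$ be the full subcategory of objects $M$ with $JM\in\D$.

\begin{proposition}\label{factor}
The category $\E$ is a tensor category with $\hE=\hC_O$. There are exact sequences
$$\Rep G\toto\C\overset{F_O}{\toto}\E,\qquad\E'\toto\E\overset{J}{\toto}\D,$$
with induced Hopf algebras $O$ and $\oH$. The objects of $\E'$, viewed in $\hC$, lie in $\hC'$.
\end{proposition}

\begin{proof}
We have $F(M\ot_OA)=FM\ot_OH$. So $J$ is exact and faithful, by Lemma \ref{center}(ii). Hence the tensor product of $\hC_O$ is exact, and $\E$ is a locally finite abelian monoidal category with $\End(\uno)=k$.

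Every $O$-module is a directed union of quotients of objects $F_OV$, $V\in\C$. So $\hE=\hC_O$, and every object of $\E$ is the cokernel of a morphism $F_OV\to F_OW$ with $V,W\in\C$. By (F4), $\E$ is rigid. Both functors are dominant.

The right adjoint of $F_O$ sends the unit to $O$, and $F_O$ makes $O$-comodules trivial. If $F_OV$ is trivial, then $V\subseteq O^n$ for some $n$. By \eqref{normal}, this gives the first sequence. The right adjoint of $J$ sends $\uno$ to $A$, and $JA=H/HO^+$ is trivial. This gives the second. Finally, an object of $\E'$ embeds in some $A^n$.
\end{proof}

\subsection{Lifting the coend}
Let $\C_0\subseteq\C$ consist of the objects $V$ for which $F\sigma_V:H\ot FV\to FV\ot H$ is the flip. It is a tensor subcategory. By \eqref{sigma}, an $H$-comodule lies in $\C_0$ if and only if its coefficients are central. Thus
\begin{equation}\label{intersection}
\C_0\cap\C'=\Rep G.
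\end{equation}

\begin{lemma}\label{lift}
There are an object $L_1\in\hC_0$ and a natural transformation $b_V:V\to V\ot L_1$ on $\C$ such that $FL_1=L$ and $Fb_V=\beta_{FV}$.
\end{lemma}

\begin{proof}
Let $(L_1,b)$ be universal among the natural transformations $V\to V\ot M$, $M\in\hC$, that satisfy $b_{U\ot V}=U\ot b_V$ for $U\in\C'$. It exists as a quotient of the coend of $\C$. Let $N\in\hD$. Since $V\ot RN\cong R(FV\ot N)$, the space $\Hom(FL_1,N)=\Hom(L_1,RN)$ is the space of transformations $FV\to FV\ot N$ considered in Lemma \ref{descent}. By that lemma it is $\Hom(L,N)$. So we may identify $FL_1$ with $L$ and $Fb_V$ with $\beta_{FV}$.

We use the naturality of $b$ with respect to $\sigma_V$, the equality $b_{A\ot V}=A\ot b_V$, and the naturality of $\sigma$ with respect to $b_V$:
$$(V\ot\sigma_{L_1})\,b_{V\ot A}\,\sigma_V=\sigma_{V\ot L_1}(A\ot b_V)=(b_V\ot A)\,\sigma_V.$$
Cancel $\sigma_V$ and apply $F$. With $X=FV$, we get
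$$(X\ot F\sigma_{L_1})\,\beta_{X\ot H}=\beta_X\ot H.$$
Since $H$ is a trivial object, the same equation holds with the flip in place of $F\sigma_{L_1}$. So for each $h\in H$, the morphisms $F\sigma_{L_1}(h\ot-)$ and $-\ot h$ from $L$ to $L\ot H$ induce the same transformation $X\to X\ot L\ot H$. By dominance this holds for all $X\in\D$, and the two morphisms are equal. Thus $L_1\in\hC_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The converse was proved in Subsection \ref{ss-DP}. It remains to prove existence and uniqueness.

\smallskip
\emph{The extension $P$.} Let $\tL=F_OL_1$. By Lemma \ref{descent} for $F_O$, there is a natural $\tb_W:W\to W\ot\tL$ on $\E$ with $\tb_{F_OV}=F_Ob_V$. The equality $J\tb_W=\beta_{JW}$ holds for $W=F_OV$, and hence for all $W$.

The subquotients of the objects $F_OU$, $U\in\C_0$, form a tensor subcategory of $\E$. It contains the subcategory $\E_0$ generated by $\tL$. Since $O\in\hC_0$, its objects, viewed in $\hC$, lie in $\hC_0$. By \eqref{intersection} and Proposition \ref{factor}, an object of $\E_0\cap\E'$ is an $O$-module in $O$-comodules. Such a Hopf module is free, that is, trivial in $\E$.

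Thus Theorem \ref{inner} applies. We obtain a cocentral extension $P$ of $K=k\Gamma(\D)$ and a tensor equivalence $\E\cong\D^P$ over $\D$. It identifies $\E'$ with $\comod P_e$, so $P_e\cong\oH$.

\smallskip
\emph{The crossed action.} The category $\E=\D^P$ is graded by $\Gamma=\Gamma(\D)$, and the grading is faithful because $J$ is dominant. We check the hypotheses of Theorem \ref{abelian} for $F_O$, with $\N=\E'$.

Let $T_O$ be the comonad of $F_O$ and let $W\in\E'$. Since $W$ lies in $\hC'$, the object $T_OW=F_OW$ lies in $\hE'$, where $\delta$ is trivial. The left action of $O$ on $W$ is the right action preceded by $\sigma_W$. By \eqref{sigma}, $F\sigma_W$ restricts to the flip on $O\ot FW$, because $O$ is central. As $F=JF_O$ and $J$ is faithful, $\ell=r$ on $T_OW$. This proves (i), and it shows that $T_O$ preserves $\E'$.

Let $\phi$ be a multiplicative family on $\id_\E$ that is trivial on $\E'$. By Lemma \ref{descent} for $J$, we have $J\phi_W=\phi'_{JW}$ for a natural transformation $\phi'$ on $\D$. It is multiplicative, since $J$ is dominant. So $\phi'$ is the image of $\delta$ under an algebra map, and the same is true of $\phi$. This proves (ii).

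By Theorem \ref{abelian}, $(G,\Gamma)$ is a matched pair, $T_O$ is a crossed action, and $\C\cong(\D^P)^{(G,\Gamma)}$ over $\D^P$, hence over $\D$.

\smallskip
\emph{Uniqueness.} An isomorphism of data consists of an isomorphism of matched pairs that is the identity on $\Gamma$, an isomorphism of cocentral extensions of $K$, and a compatible isomorphism of monoidal comonads. The construction above is invariant under equivalence of exact sequences. So we must show that it recovers the data (a)--(c) from the sequence \eqref{model} they define, whenever the Hopf subalgebra $\mathcal O(G)\subseteq H$ is the Hopf center.

Put $\C=(\D^P)^{(G,\Gamma)}$. Lemma \ref{basic} identifies the ind-completions of $\D^P$ and $\D$ with $\hC_O$ and $\hC_A$. The functor between them becomes the extension of scalars along the inclusion of central algebras $O\to A$. So $\C\to\D^P\to\D$ is the factorization of Proposition \ref{factor}. The crossed action is then the comonad of $F_O$, by Proposition \ref{converse}, and it determines the matched pair, by Theorem \ref{abelian}.

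Finally, the coactions of $P$ form a multiplicative family on $J$, which defines a Hopf algebra map $K(J)\to P$ over $K$. By \eqref{cotensor}, it induces an isomorphism $C\cotK K(J)\to C\cotK P$. It is bijective, because $C\cotK-$ is exact and faithful. \qed

\section{Special cases and extensions of Hopf algebras}\label{s-hopf}

If $\D$ is semisimple, then $k\Gamma(\D)$ is spanned by the coefficients of the simple objects, so it is the group algebra of the usual universal grading group. If $\D$ is finite, then $k\Gamma(\D)=K_X$ for a projective generator $X$, so it is finite dimensional. In characteristic zero, finite dimensional cocommutative Hopf algebras are group algebras and the commutative ones are their duals. In view of Remark \ref{finite-case}, Theorem \ref{main} has the following consequences.

\begin{corollary}
Let \eqref{seq} be an exact sequence of finite tensor categories in characteristic zero. Then $G$ and $\Gamma$ are finite groups, and $\C$ is a $(G,\Gamma)$-crossed extension of $\D_e\boxtimes\comod\oH$ in the sense of \cite{N1}. \qed
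\end{corollary}

For instance, if $\C'=\vect_N$ for a finite group $N$, as in \cite[Theorem 1.2]{N2}, then $G$ is the character group of $Z(N)$ and $\C$ is a crossed extension of $\D_e\boxtimes\vect_{N/Z(N)}$.

\begin{corollary}\label{split}
Let \eqref{seq} be any exact sequence.
\begin{enumerate}[\rm(i)]
\item If the Hopf center of $H$ is $k$, then $\C\cong\D^P$ for a cocentral extension $P$ of $k\Gamma(\D)$ with kernel $H$.
\item If $\Gamma(\D)$ is trivial, then $\C$ is an equivariantization $(\D\boxtimes\comod\oH)^G$.
\item If both conditions hold, then $\C\cong\D\boxtimes\C'$. \qed
\end{enumerate}
\end{corollary}

Part (iii) is a counterpart, for arbitrary exact sequences, of the result of \cite{ENO} that an exact factorization of fusion categories with trivial universal grading groups is a Deligne product.

\medbreak
Consider now a strictly exact sequence $k\to H\to E\to B\to k$ of Hopf algebras with bijective antipodes. This means that $H$ is a normal Hopf subalgebra, $E$ is faithfully flat over $H$, and $B=E/EH^+$. It induces an exact sequence $\comod H\to\comod E\to\comod B$ \cite[Subsection 3.2]{BN}, in which \eqref{sigma} holds for all $E$-comodules. Multiplicative families on the identity functor of $\comod B$ correspond to cocentral algebra maps defined on $B$. So $K=k\Gamma(\comod B)$ is the largest cocentral Hopf quotient of $B$, its \emph{Hopf cocenter} \cite{CK}.

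\begin{corollary}
The Hopf center $O$ of $H$ is normal in $E$. There is a cocentral extension $P$ of $K$, with kernel $H/HO^+$, such that
$$E/EO^+\cong B\cotK P\subseteq B\ot P$$
as Hopf algebras.
\end{corollary}

\begin{proof}
By Lemma \ref{stable} and \eqref{sigma}, $O$ is stable under the adjoint action of $E$. The category $\E$ has the fiber functor $M\mapsto M/MO^+$. Its right adjoint sends $k$ to $E$, so its Hopf algebra is $E/EO^+$. On the other hand, $\E\cong(\comod B)^P$ consists of the vector spaces with commuting coactions of $B$ and $P$ that induce the same coaction of $K$. These are the comodules over $B\cotK P$.
\end{proof}

We end by showing that abstract groups do not suffice in Theorem \ref{main-ab}.

\begin{example}\label{ex-lie}
Let $\mathfrak g$ be the Lie algebra with basis $x,y$ and $[y,x]=x$. In characteristic zero, take $E=U(\mathfrak g)$, $H=k[x]$ and $B=k[y]$. In characteristic $p$, take the restricted enveloping algebra $E$ with $x^p=0$ and $y^p=y$, together with $H=k[x]/(x^p)$ and $B=k[y]/(y^p-y)$. We obtain abelian exact sequences with $G=\mathbb G_a$ and $G=\alpha_p$, respectively. In the second one all categories are finite.

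In both cases $\uno$ is the only simple object of $\D=\comod B$, so every grading of $\D$ by an abstract group is trivial. For a crossed action with trivial grading we have $\ell=r$, and then $F\sigma$ is the flip. By \eqref{sigma}, $H$ would be central in $E$, which it is not. So neither sequence has the form $\Rep G\to\D^{(G,\Gamma)}\to\D$ with $\Gamma$ an abstract group. The formal group given by Theorem \ref{main-ab} is the one with $k\Gamma=B$.
\end{example}

\end{document}
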